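\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}

\title{Non-uniqueness of weak solutions for the reaction-diffusion system
$A_1+A_2\rightleftharpoons A_3+A_4$, with or without membrane conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

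\begin{abstract}
Quadratic reaction-diffusion systems with mass control have global weak solutions for initial data in $L^1\cap H^{-1}$. Ciavolella and Perthame extended this result to domains cut by a Kedem-Katchalsky membrane. We prove that such solutions need not be unique, even for the basic model of the theory, the single reversible reaction $A_1+A_2\rightleftharpoons A_3+A_4$ with constant coefficients and no forcing.

In every dimension $d\geq 3$, for suitable diffusion coefficients and rate constants, we construct a continuum of nonnegative solutions with the same initial data. They are smooth for positive times, continuous in time with values in $L^p$ for all $p<d/2$, and each is a limit of bounded solutions. The exponent $d/2$ is optimal. The main step is the construction of a linearly unstable self-similar solution. Its instability comes from a feedback loop delayed by diffusion.
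\end{abstract}

\noindent{\makebox[1in]\hrulefill}

\section*{Introduction}

We study uniqueness for four species which diffuse, react according to $A_1+A_2\rightleftharpoons A_3+A_4$, and may cross a membrane $\Gamma$ separating two sub-domains $\Omega^1,\Omega^2$ of $\R^d$. With $\Omega=\Omega^1\cup\Omega^2$, the concentrations solve, for $i=1,\dots,4$,
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\pt u_i-D_i\Delta u_i=f_i(u), & \mbox{in } Q_T:=(0,T)\times\Omega,\\[1ex]
u_i=0, & \mbox{on } (0,T)\times(\partial\Omega\setminus\Gamma),\\[1ex]
\partial_{n^1}u_i^1=\partial_{n^1}u_i^2=k_i(u_i^2-u_i^1),\quad & \mbox{on } (0,T)\times\Gamma,\\[1ex]
u_i(0,\cdot)=u_{0,i}\geq0, & \mbox{in }\Omega.
\end{array}\right.
\end{equation}
The third line is the Kedem-Katchalsky condition \cite{KK}. There $u_i^1,u_i^2$ are the traces from the two sides and $n^1$ is the outward normal of $\Omega^1$. The reaction follows the law of mass action,
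\begin{equation}\label{reaction}
-f_1(u)=-f_2(u)=f_3(u)=f_4(u)=\kappa_+u_1u_2-\kappa_-u_3u_4 .
\end{equation}
It conserves mass and dissipates entropy, and no species catalyses its own production.

Much of the theory of quadratic systems with mass control was developed on this example. Without a membrane, global weak solutions were obtained in 2007 by Desvillettes, Fellner, Pierre and Vovelle \cite{DFPV}, by means of an $L^2(Q_T)$ duality estimate. Between 2018 and 2020, Souplet \cite{So}, Caputo, Goudon and Vasseur \cite{CGV}, and Fellner, Morgan and Tang \cite{FMT} proved that regular data give global classical solutions in every dimension. Laamri and Perthame \cite{LP} constructed weak solutions for data in $L^1\cap H^{-1}$. Ciavolella and Perthame \cite{CP} did the same in the presence of a membrane, when the $k_i$ are equal.

The solutions with rough data are obtained by compactness. Their uniqueness, and the possibility of selecting a good one among them, belong to the questions raised in Pierre's survey \cite{Pi}. Fischer \cite{Fi} proved weak-strong uniqueness for entropy-dissipating systems, and Hopf and Tang \cite{HT} extended it to interface conditions. These results require a regular solution with the same data. Non-uniqueness is classical for $\pt u-\Delta u=u^q$ \cite{HW}, but there it comes from a source which creates mass. To our knowledge, the question was open for \eqref{reaction}.
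\medskip

In this work we answer both questions negatively in every dimension $d\geq3$. We follow the strategy proposed by Jia and \v{S}ver\'ak \cite{JS} for the Navier-Stokes equations: an unstable self-similar solution gives rise to several solutions with the same singular data. It was applied to the nonlinear heat equation in \cite{GHLL}. From Vishik \cite{Vi} and Albritton, Bru\'e and Colombo \cite{ABC} we take the idea of deducing self-similar instability from the instability of a steady state. Our localisation is a simple version of the gluing in \cite{ABC2}.

In \cite{Vi,ABC} the unstable profile is maintained by an external force. Here there is none, and the kinetics alone are stable, so the difficulty is to produce an instability at all. We make $A_4$ slow and abundant. It then nearly solves the heat equation and acts as a prescribed dissociation coefficient $K$ for the reaction $A_1+A_2\rightleftharpoons A_3$. If $A_4$ starts near two hyperplanes, $K$ is very large in two thin crossing slabs. A perturbation of $A_1$ between the slabs disturbs $A_2$. This disturbance crosses the slabs slowly and changes the amount of $A_3$ outside. The change is carried back by the fast species $A_1$. For a suitable delay, the loop oscillates with growing amplitude. Oscillations in feedback loops with diffusion and delay are known in models of gene regulation \cite{BM}. The point here is to obtain such a loop from one closed reaction, through the initial data.
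\medskip

Section~\ref{sec:main} states the result and describes the four steps of its proof, which are carried out in Section~\ref{sec:proof}. Appendix~\ref{app:layer} contains the analysis of the slabs. Appendix~\ref{app:unique} recalls two cases of uniqueness.

\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions}

Throughout, $d\geq3$. The sets $\Omega^1,\Omega^2$ are disjoint bounded Lipschitz domains, $\Gamma=\partial\Omega^1\cap\partial\Omega^2$ and $0\in\Omega^1$. The constants $D_i,\kappa_\pm$ are positive and the permeabilities $k_i\geq 0$ are arbitrary. The Dirichlet condition may be replaced by a Neumann condition, and the membrane may be absent ($\Omega=\Omega^1$). The proofs are the same.

The linear part of the $i$-th equation is associated with the closed Markovian form
\[
D_i\int_\Omega|\nabla w|^2+D_ik_i\int_\Gamma(w^2-w^1)^2 .
\]
It therefore generates a positive semigroup of contractions in every $L^q(\Omega)$, $1\leq q\leq\infty$ \cite{Da}. We write $S(t)$ for the product of the four semigroups, and $D=\operatorname{diag}(D_i)$. A \emph{bounded solution} is a bounded function satisfying Duhamel's formula. It is a variational solution, it is smooth inside $\Omega$ for $t>0$, and it is determined by its initial data.

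\begin{defin}\label{def:weak}
A weak solution of \eqref{model}--\eqref{reaction} on $(0,T)$ is a function $u\in L^2(Q_T)^4$, $u\geq0$, such that
\[
-\int_\Omega\psi(0)\,u_{0,i}-\int_{Q_T}u_i\,(\pt\psi+D_i\Delta\psi)=\int_{Q_T}\psi f_i(u)
\]
for each $i$ and each $\psi$ which is smooth up to the boundary on both sides, vanishes at $t=T$, and satisfies the boundary and membrane conditions of the $i$-th equation. It is global if this holds for all $T$.
\end{defin}

This is the class of \cite{CP}. For the geometry of that paper (piecewise $C^1$ sub-domains, a transverse $C^1$ membrane, Dirichlet conditions) and $k_1=\dots=k_4>0$, its main theorem gives a global weak solution for all nonnegative $u_0\in L^1\cap(\mathbf H^1)^*$. Here $\mathbf H^1$ is the domain of the form above.

\subsection{Main result}

\begin{thm}[Non-uniqueness]\label{thm:main}
For every $d\geq3$ there are constants $D_1,\dots,D_4,\kappa_\pm>0$ and a smooth function $U_0:\R^d\setminus\{0\}\to[0,\infty)^4$, homogeneous of degree $-2$, with the following property. Take any $\Omega$ and $k_i$ as above, any $\chi\in C_c^\infty(\Omega^1;[0,1])$ equal to $1$ near $0$, and set $u_0=\chi U_0$. Then there are $T>0$ and weak solutions $u^a$ of \eqref{model}--\eqref{reaction} on $(0,T)$, indexed by the points $a$ of a two-dimensional disc, such that:
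\begin{itemize}
\item[(i)] all of them have the initial data $u_0$, and
\[
0\leq u_i^a(t,x)\leq\frac{C}{t+|x|^2},\qquad u^a\in C\big([0,T];L^p(\Omega)\big)^4\quad\forall p\in\Big[1,\frac d2\Big);
\]
\item[(ii)] $u^a$ is a bounded solution on $[t_0,T]$ for every $t_0\in(0,T)$;
\item[(iii)] if $a\neq a'$, then $u^a(t)\neq u^{a'}(t)$ for all $t\in(0,T]$.
\end{itemize}
\end{thm}

We point out three consequences.
\medskip

\noindent\emph{Global weak solutions are not unique.} Since $\frac{2d}{d+2}<\frac d2$, the data belong to $L^1\cap(\mathbf H^1)^*$. For $d\geq5$ they also belong to $L^2$. In the setting of \cite{CP}, we continue each $u^a$ from time $T$ by the existence theorem quoted above, and obtain a continuum of global weak solutions.
\medskip

\noindent\emph{Regularity and entropy do not restore uniqueness.} On a smooth domain with Neumann conditions and no membrane, bounded nonnegative data give global classical solutions \cite{FMT}. Each $u^a$ then extends to a solution which is classical for all $t>0$. The masses and the entropy are continuous on $L^p$ for $p>1$. So, by (i), all these solutions satisfy the conservation laws and the entropy \emph{equality} from $t=0$.
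\medskip

\noindent\emph{There is no continuous selection.} By (i) and (ii), $u^a$ is the limit as $t_0\to0$ of the bounded solutions $u^a(t_0+\cdot)$, whose data converge to $u_0$ in $L^p$. Hence the solution map for bounded data has no continuous extension to $L^p$ for any $p<d/2$.
\medskip

The next statement is standard. It shows that the exponent $d/2$ is optimal, and that the phenomenon needs the species to diffuse differently.

\begin{prop}[Two cases of uniqueness]\label{prop:unique}
(a) For any coefficients and any $u_0\in L^{d/2}(\Omega)^4$, there is $T>0$ such that, for every sequence of bounded data converging to $u_0$ in $L^{d/2}$, the solutions converge on $(0,T)$ to one and the same limit.

(b) If the $D_i$ are equal and the $k_i$ are equal, then for $u_0\in L^1(\Omega)^4$ at most one nonnegative $u\in L^2(Q_T)^4$ satisfies Duhamel's formula.
\end{prop}

\subsection{Preliminary lemmas and proof organisation}

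We write $y=(\xi,z)\in\R^{d-1}\times\R$ and $\jp y=(1+|y|^2)^{1/2}$. We denote by $\X$ the space of bounded complex functions on $\R^d$ which are H\"older continuous with exponent $1/2$.

We often use Kato's inequality $\Delta|g|\geq\re(\bar g\Delta g)/|g|$ \cite{Ka}. It implies that, for a bounded potential $P$ with $\inf\re P>0$, the operator $P-\Delta$ is invertible on $L^\infty(\R^d)$ and
\begin{equation}\label{kato}
|(P-\Delta)^{-1}F|\leq(\re P-\Delta)^{-1}|F| .
\end{equation}

Let $\DD\subset\mathbb C$ be a closed disc. We call a holomorphic family of bounded operators \emph{singular inside $\DD$} if it is invertible at every point of $\partial\DD$, but not at every point of $\DD$.

\begin{lemma}[Persistence]\label{lem:persist}
If $\T_j\to\T$ in operator norm, uniformly on $\DD$, and $\T$ is singular inside $\DD$, then so is $\T_j$ for large $j$.
\end{lemma}

\begin{proof}
For large $j$, the inverses $\T_j^{-1}$ exist and are uniformly bounded on $\partial\DD$. If they existed on all of $\DD$ along a subsequence, the maximum modulus principle would give the same bound on $\DD$. Then $\T$ would be invertible on $\DD$.
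\end{proof}

For a measure $m=m(\xi,dz)\,d\xi$, let $[m]=\sup_\xi|m|(\xi,\R)$.

\begin{lemma}[Layer potentials]\label{lem:layer}
Let $\re\lambda\geq\frac12$ and $|\arg\lambda|\leq\frac\pi4$. Then $\|(\lambda-\Delta)^{-1}m\|_{C^{3/4}}\leq C[m]$. If the mass of $m$ is moved in the $z$ direction by at most $r\leq1$, the potential changes by at most $Cr^{1/4}[m]$ in $\X$.
\end{lemma}

\begin{proof}
The kernel $E$ of $(\lambda-\Delta)^{-1}$ satisfies $|E|+|y||\nabla E|\leq C|y|^{2-d}e^{-c|y|}$. Since $|y|\geq|\xi|$, moving the evaluation point or the mass by $r$ changes the potential by at most
\[
C[m]\int_{\R^{d-1}}\min\big(|\xi|^{2-d},r|\xi|^{1-d}\big)e^{-c|\xi|}d\xi\leq Cr^{3/4}[m].
\]
The potential is bounded for the same reason. The estimate in $\X$ follows by interpolation between $L^\infty$ and $C^{3/4}$.
\end{proof}

The proof of Theorem~\ref{thm:main} has four steps.
\medskip

\noindent\emph{First step. A reduced problem.} We freeze $A_4$, take the reaction to be instantaneous, and find an unstable eigenvalue for an idealised coefficient $K$. This fixes a disc $\DD$ and three diffusion coefficients $\delta_1,\delta_2,\delta_3$.
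\medskip

\noindent\emph{Second step. An unstable steady state.} We replace $K$ by a self-similar profile of the heat equation with a small diffusion coefficient $\nu$. We then return to a finite reaction rate $M$.
\medskip

\noindent\emph{Third step. An unstable self-similar solution.} With a last small parameter $\eta$, we build a self-similar solution of the four equations which is locally close to this steady state.
\medskip

\noindent\emph{Fourth step. Non-uniqueness.} We construct solutions in $\Omega$ which leave the self-similar solution along its unstable directions.
\medskip

The parameters are chosen in this order. Constants may depend on those already fixed.

\section{Proof of the non-uniqueness result}\label{sec:proof}

\subsection{The reduced problem}\label{sec:reduced}

Let $1=\delta_1>\delta_3>\delta_2>0$, $M>0$ and $K=K(y)\geq0$. With $A_4$ frozen, the system reads
\[
\delta_1^{-1}\pt v_1-\Delta v_1=\delta_2^{-1}\pt v_2-\Delta v_2=-(\delta_3^{-1}\pt v_3-\Delta v_3)=-M(v_1v_2-Kv_3).
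\]
It has the steady state $(1+B,B,1-B)$ when $0\leq B\leq 1$ solves
\begin{equation}\label{steady}
-\Delta B+M\big[(1+B)B-K(1-B)_+\big]=0\quad\mbox{in }\R^d.
\end{equation}
With $\mu_i=\lambda/\delta_i$, the eigenvalue problem at this state is
\begin{equation}\label{eigen}
(\mu_1-\Delta)\varphi_1=(\mu_2-\Delta)\varphi_2=-(\mu_3-\Delta)\varphi_3=-M\big(B\varphi_1+(1+B)\varphi_2-K\varphi_3\big).
\end{equation}
In terms of $h_1=\varphi_1+\varphi_3$ and $h_2=\varphi_2+\varphi_3$, it is equivalent to
\begin{gather}
(\mu_1-\Delta)h_1=(\mu_1-\mu_3)\varphi_3,\qquad(\mu_2-\Delta)h_2=(\mu_2-\mu_3)\varphi_3,\label{hsys}\\
\big(\mu_3-\Delta+M(1+2B+K)\big)\varphi_3=M\big(Bh_1+(1+B)h_2\big).\label{phi3}
\end{gather}

For $K\in[0,\infty)$, let $B_\infty(K)\in[0,1)$ be the root of $(1+B)B=K(1-B)$, and set
\[
\alpha_1(K)=\frac{B_\infty}{1+2B_\infty+K},\qquad\alpha_2(K)=\frac{1+B_\infty}{1+2B_\infty+K},\qquad\alpha_1(\infty)=\alpha_2(\infty)=0 .
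\]
These functions are continuous on $[0,\infty]$ and satisfy
\begin{equation}\label{alpha}
\alpha_1+\alpha_2\leq1,\qquad\alpha_1\leq\min(K,K^{-1}),\qquad\alpha_1=K+O(K^2),\quad\alpha_2=1+O(K)\ \mbox{ as }K\to0 .
\end{equation}
The \emph{reduced problem}, which corresponds to $M=\infty$, is \eqref{hsys} with $\varphi_3=\alpha_1h_1+\alpha_2h_2$. It makes sense for every measurable $K:\R^d\to[0,\infty]$. We take $\lambda$ as in Lemma~\ref{lem:layer}. Given $h=h_1\in\X$, let $h_2$ be the bounded solution of
\begin{equation}\label{h2}
\big(\mu_3+(\mu_2-\mu_3)(1-\alpha_2)-\Delta\big)h_2=(\mu_2-\mu_3)\alpha_1h .
\end{equation}
The reduced problem becomes $h+\F_K(\lambda)h=0$, where
\[
\F_K(\lambda)h=(\mu_3-\mu_1)(\lambda-\Delta)^{-1}(\alpha_1h+\alpha_2h_2).
\]
From \eqref{kato} and $\alpha_1\leq1-\alpha_2$ we get
\begin{equation}\label{h2bound}
|h_2|\leq\sqrt2\,\|h\|_\infty,\qquad|h_2|\leq|\mu_2-\mu_3|\,\|h\|_\infty\,(\tfrac12-\Delta)^{-1}\alpha_1 .
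\end{equation}
If $\alpha_1(K(y))\to0$ at infinity, $\F_K$ therefore maps the unit ball to uniformly decaying functions which are bounded in $C^1$. In that case it is compact on $\X$.

We now choose the coefficient. For $L,\gamma>0$ and small $\e>0$, let
\[
\delta_3=\e^2,\qquad\delta_2^{-1}=\e^{-2}+L^2\e^{-4},\qquad K_\e^0(y)=\frac{\e\gamma}{|\xi|^2}\,\mathbf 1_{\{|z|<\e^2|\xi_1|\}} .
\]
We set $K_\e=\infty$ in the two slabs $\{|z\pm\e^2\xi_1|<\e^2\}$, and $K_\e=K_\e^0$ elsewhere. Between the slabs lies a gap of half-width $\e^2\ell$, where $\ell=\ell(\xi)=(|\xi_1|-1)_+$.

As $\e\to0$, this structure acts as a potential carried by the hyperplane $z=0$. For a bounded function $\theta(\xi)$, write
\[
\Sigma_\theta(\lambda)h=(\lambda-\Delta)^{-1}\big(\theta\,h\,\delta_{z=0}\big).
\]

\begin{lemma}[Thin layer]\label{lem:thin}
Fix $L,\gamma$ and a closed disc $\DD\subset\{\re\lambda>\frac12,\ |\arg\lambda|<\frac\pi4\}$. Define
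\begin{gather*}
W(\xi)=\frac{\ell}{|\xi|^2},\qquad\Theta(\lambda)=\frac{2\gamma L\lambda}{\sinh(2L\sqrt\lambda)},\\
\theta_\e(\xi)=2\gamma L^2\frac{\ell^2}{|\xi|^2}\,\lambda\Psi(\e\ell),\qquad\Psi(s)=\frac1s\Big(1-\frac{\tanh(\sqrt\lambda s)}{\sqrt\lambda s}\Big).
\end{gather*}
Then $\|\F_{K_\e}-\Theta\Sigma_W-\Sigma_{\theta_\e}\|_{\X\to\X}\to0$ as $\e\to0$, uniformly on $\DD$.
\end{lemma}

The proof is in Appendix~\ref{app:layer}. The factor $\Theta$ describes the delayed passage through the slabs. The term $\theta_\e$ comes from the distant region where the gap is wide.

\begin{prop}\label{prop:reduced}
There are $L,\gamma,\e>0$ and a closed disc $\DD\subset\{\re\lambda>\frac12,\ 0<\arg\lambda<\frac\pi4\}$ such that $I+\F_{K_\e}$ is singular inside $\DD$.
\end{prop}

\begin{proof}
{\bf Choice of the delay.} Since $W\to0$ at infinity, $\Sigma_W(\lambda)$ maps the unit ball to uniformly decaying functions. It is compact by Lemma~\ref{lem:layer}. Take $h\geq0$ smooth and compactly supported, with $Wh(\cdot,0)\not\equiv0$. Then $\Sigma_W(1)h\geq ch$ for some $c>0$. As $\Sigma_W(1)$ preserves positivity, its spectral radius is positive, so it has a nonzero eigenvalue. By continuity, $\Sigma_W(\lambda_0)$ has an eigenvalue $\omega\neq0$ for some $\lambda_0$ near $1$ with $\arg\lambda_0>0$.

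Because $\operatorname{Im}\sqrt{\lambda_0}>0$, the argument of $\Theta(\lambda_0)$ tends continuously to $-\infty$ as $L\to\infty$. We can thus choose $L$, and then $\gamma$, such that $\Theta(\lambda_0)\omega=-1$. The family $I+\Theta\Sigma_W$ is not invertible at $\lambda_0$. It is invertible for large real $\lambda$, where $\Theta\to0$. By the analytic Fredholm theorem, it is singular inside a small disc $\DD$ centred at $\lambda_0$.
\medskip

\noindent{\bf The distant region.} With $a_j=\pi^2(j+\frac12)^2$, we have
\[
1-\frac{\tanh(\sqrt\lambda s)}{\sqrt\lambda s}=\sum_{j\geq0}\frac2{a_j}\,\frac{\lambda s^2}{\lambda s^2+a_j}.
\]
Each term has its argument in $[0,\arg\lambda]$, so $\re\theta_\e\geq0$ on $\DD$. Moreover $|\Psi(s)|\leq C\min(s,s^{-1})$. Hence $\theta_\e$ is uniformly bounded, tends to $0$ at infinity for fixed $\e$, and tends to $0$ locally uniformly as $\e\to0$. It follows that $\Sigma_{\theta_\e}$ is compact and that $\|\Sigma_{\theta_\e}\Sigma_W\|\to0$.

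If $h+\Sigma_{\theta_\e}h=F$, then $g=h-F$ solves $(\lambda-\Delta+\theta_\e\delta_{z=0})g=-\theta_\e F\delta_{z=0}$. Kato's inequality and $\re\theta_\e\geq0$ give
\[
|g|\leq(\re\lambda-\Delta)^{-1}\big(|\theta_\e F|\delta_{z=0}\big)\leq C\|F\|_\infty .
\]
By Lemma~\ref{lem:layer} and the Fredholm alternative, $(I+\Sigma_{\theta_\e})^{-1}$ exists and is uniformly bounded on $\X$. Lemma~\ref{lem:thin} now yields
\[
(I+\Sigma_{\theta_\e})^{-1}(I+\F_{K_\e})=I+\Theta\Sigma_W-\Theta(I+\Sigma_{\theta_\e})^{-1}\Sigma_{\theta_\e}\Sigma_W+o(1)\longrightarrow I+\Theta\Sigma_W .
\]
We conclude by Lemma~\ref{lem:persist}.
\end{proof}

From now on, $\DD$, $\e$ and the $\delta_i$ are fixed.

\subsection{An unstable steady state}

\begin{prop}\label{prop:steady}
There are $\nu,M>0$ and a smooth positive function $K_0$ on $\R^d\setminus\{0\}$, homogeneous of degree $-2$, such that the following holds with $K=e^{\nu\Delta}K_0$. Equation \eqref{steady} has a unique bounded solution $B\geq0$, and $B\leq1$. Problem \eqref{eigen} has no nonzero bounded solution for $\lambda\in\partial\DD$. For some $\lambda_1\in\DD$, it has a nonzero solution which tends to $0$ at infinity.
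\end{prop}

\begin{proof}
{\bf Continuity with respect to $K$.} Call a bounded sequence in $L^\infty(\R^d)$ \emph{negligible} if its $L^1$ norms on unit balls tend to $0$ uniformly. The operators $(\frac12-\Delta)^{-1}$ and $(\lambda-\Delta)^{-1}$ map negligible sequences to sequences tending to $0$ in $C^1$. Suppose that
\begin{equation}\label{conv}
\alpha_1(K)\to0\mbox{ at infinity},\qquad K_j\to K\mbox{ a.e.},\qquad\alpha_1(K_j)-\alpha_1(K)\mbox{ is negligible}.
\end{equation}
For $\|h\|_\X\leq1$, let $h_2$ solve \eqref{h2} with the coefficient $K$, and put
\[
F_j=\big(\alpha_1(K_j)-\alpha_1(K)\big)h+\big(\alpha_2(K_j)-\alpha_2(K)\big)h_2 .
\]
By \eqref{h2bound}, $h_2$ decays uniformly at infinity. So $F_j$ is negligible, uniformly in $h$ and $\lambda\in\DD$. The solutions of \eqref{h2} for $K_j$ and for $K$ differ by at most $C(\frac12-\Delta)^{-1}|F_j|$, by \eqref{kato}. Therefore $\F_{K_j}\to\F_K$ in norm, uniformly on $\DD$.
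\medskip

\noindent{\bf The slabs are produced by the heat equation.} The slabs consist of the points at distance less than $b=\e^2(1+\e^4)^{-1/2}$ from the hyperplanes $\Pi_\pm=\{z=\pm\e^2\xi_1\}$. The surface measures $m_\pm=|y|^{-1}dS$ on $\Pi_\pm$ are homogeneous of degree $-2$, and locally finite because $d\geq3$. Define
\[
K^\nu=e^{\nu\Delta}\Big(K_\e^0+\sqrt{4\pi\nu}\,e^{b^2/4\nu}(m_++m_-)\Big)=e^{\nu\Delta}K^0_\e+\sum_\pm e^{(b^2-s_\pm^2)/4\nu}E_\nu(y_\pm).
\]
Here $s_\pm$ is the signed distance to $\Pi_\pm$, $y_\pm$ is the projection on $\Pi_\pm$, and $E_\nu$ is the heat evolution of $|\cdot|^{-1}$ in $\R^{d-1}$ at time $\nu$. Thus $K^\nu\to K_\e$ almost everywhere as $\nu\to0$.

The function $\mathfrak m(K)=\min(K,K^{-1})$ is subadditive and
\[
\sup_{c>0}\int_\R\mathfrak m\big(ce^{-s^2/4\nu}\big)ds=2\sqrt\nu\,\sup_{r\in\R}\int_\R e^{-|r-s^2|}ds\leq C\sqrt\nu .
\]
Also $e^{\nu\Delta}K_\e^0\leq C|y|^{-2}$. By \eqref{alpha}, $\alpha_1(K^\nu)$ is at most $C\jp y^{-2}$ plus a negligible term. Hence \eqref{conv} holds, and we can fix $\nu$ so that $I+\F_{K^\nu}$ is singular inside $\DD$.

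The function $K^\nu$ is continuous and tends to $0$ at infinity. Its averages over rotations, against smooth positive probability densities on $SO(d)$ which concentrate at the identity, converge to it uniformly. Using \eqref{conv} again, we fix such an average $K$ for which $I+\F_K$ is singular inside $\DD$. It has the form $e^{\nu\Delta}K_0$ with $K_0$ as in the statement. In particular, $K$ has bounded derivatives and
\begin{equation}\label{Kprop}
c\jp y^{-2}\leq K\leq C\jp y^{-2},\qquad(\nu\Delta+\Lambda)K=0,\qquad\Lambda:=1+\tfrac12\,y\cdot\nabla .
\end{equation}

\noindent{\bf A finite reaction rate.} The constants $0$ and $1$ are a subsolution and a supersolution of \eqref{steady}. The bracket in \eqref{steady} increases with slope at least $1$ for $B\geq0$. So there is a unique bounded solution $B\geq0$, and
\[
B\leq1,\qquad B\leq(M-\Delta)^{-1}(MK),\qquad\|B-B_\infty(K)\|_\infty\leq M^{-1}\|\Delta B_\infty(K)\|_\infty .
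\]
In particular $B\to0$ at infinity.

For $(h_1,h_2)\in\X^2$, define $\varphi_3$ by \eqref{phi3} and set
\[
\T_M(\lambda)(h_1,h_2)=\Big(h_i-(\mu_i-\mu_3)(\mu_i-\Delta)^{-1}\varphi_3\Big)_{i=1,2}.
\]
Define $\T_\infty$ in the same way with $\varphi_3=\alpha_1h_1+\alpha_2h_2$. Let $H=(Bh_1+(1+B)h_2)/(1+2B+K)$. For every smooth $\tilde H$, \eqref{kato} gives
\[
\|\varphi_3-\tilde H\|_\infty\leq\|H-\tilde H\|_\infty+M^{-1}\|(\mu_3-\Delta)\tilde H\|_\infty .
\]
Taking for $\tilde H$ a mollification of $\alpha_1h_1+\alpha_2h_2$, we find that $\T_M\to\T_\infty$ in norm, uniformly on $\DD$.

The second diagonal block of $\T_\infty$ is invertible, because the operator in \eqref{h2} is. Its Schur complement is $I+\F_K$. Hence $\T_\infty$ is Fredholm of index zero and singular inside $\DD$. The same holds for $\T_M$ with $M$ large. Its kernel corresponds exactly to the bounded solutions of \eqref{eigen}.

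Finally, for such a solution $B\varphi_1-K\varphi_3\to0$ at infinity. Applying \eqref{kato} to the equation for $\varphi_2$ gives $\varphi_2\to0$. The other two equations then give $\varphi_1,\varphi_3\to0$.
\end{proof}

\subsection{An unstable self-similar solution}

For small $\eta>0$ we choose the coefficients of the system as
\begin{equation}\label{coeff}
D_i=\frac{\delta_i}\eta\quad(i\leq3),\qquad D_4=\nu,\qquad\kappa_+=\frac{M\delta_1\delta_2}\eta,\qquad\kappa_-=M\delta_3\eta .
\end{equation}
Put $v_i=\delta_iu_i$ for $i\leq3$, $v_4=\eta^2u_4$ and $R(v)=M(v_1v_2-v_3v_4)$. The equations become
\begin{equation}\label{scaled}
\eta\,\pt v=\operatorname{diag}(\delta_1,\delta_2,\delta_3,\eta\nu)\Delta v+R(v)\,(-\delta_1,-\delta_2,\delta_3,\eta^2).
\end{equation}
With $\A_i=-\Delta-\frac\eta{\delta_i}\Lambda$, the function $t^{-1}V(x/\sqrt t)$ solves \eqref{scaled} if and only if
\begin{equation}\label{profile}
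\A_1V_1=\A_2V_2=-\A_3V_3=-R(V),\qquad-(\nu\Delta+\Lambda)V_4=\eta R(V).
\end{equation}
Let $\Phi$ be the multiple of $e^\Delta|\cdot|^{-2}$ with $\Phi(0)=1$, and let $\Phi_i(y)=\Phi(\sqrt{\eta/\delta_i}\,y)$. Then $\A_i\Phi_i=0$, and $\Phi_i$ is comparable to $(1+\eta|y|^2)^{-1}$. Dividing by $\Phi_i$ shows that $\A_i+P$, with $P\geq0$, satisfies the maximum principle on bounded sets, and on $\R^d$ for functions which are $o(|y|^{-2})$.

\begin{prop}[Profile]\label{prop:profile}
For small $\eta$, \eqref{profile} has a smooth solution with $V_1,V_3,V_4>0$, $V_2\geq0$ and
\begin{equation}\label{asympt}
V=(\Phi_1,0,\Phi_3,K)+O(|y|^{-5/2})\quad\mbox{as }|y|\to\infty .
\end{equation}
Uniformly in $\eta$, we have $V_1,V_3\leq C$ and $V_2,V_4\leq C\jp y^{-2}$. As $\eta\to0$, $V\to(1+B,B,1-B,K)$ locally uniformly.
\end{prop}

\begin{proof}
{\bf A linear estimate.} By Duhamel's formula,
\[
\mathcal J F=\int_0^1e^{(1-s)\Delta}\big[s^{-2}F(\cdot/\sqrt s)\big]ds
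\]
solves $-(\Delta+\Lambda)\mathcal JF=F$. We claim that
\begin{equation}\label{J}
|F_0|,|F_1|\leq|Y|^{-1/2}\jp Y^{-2}\quad\Longrightarrow\quad|\mathcal J(F_0+\operatorname{div}F_1)|\leq C\jp Y^{-5/2}.
\end{equation}
Indeed $s^{-2}|F_j(Y/\sqrt s)|\leq s^{-3/4}|Y|^{-1/2}(s+|Y|^2)^{-1}$. Since $5/2<d$, the heat evolution of this function at time $1-s$ is at most $Cs^{-3/4}(1-s)^{-1/4}\jp Y^{-5/2}$. A derivative costs a factor $(1-s)^{-1/2}$, and the result is still integrable in $s$.
\medskip

\noindent{\bf The fixed point map.} With constants $c_0,r_0\geq1$ chosen below independently of $\eta$, set
\[
\beta=(r_0^2+|y|^2)^{-1},\qquad\bar B=c_0\min\big(\beta,\eta^{-2}|y|^{-4}\big).
\]
Let $\mathcal C$ be the convex set of continuous pairs $(V_2,V_4)$ with $0\leq V_2\leq\bar B$ and $|V_4-K|\leq K/2$.

For such a pair and $i=1,3$, put $e_i=(1-\delta_i/\delta_2)\mathcal J(\Lambda V_2)$, computed in the variable $Y=\sqrt{\eta/\delta_i}\,y$. We have $\Lambda V_2=\frac12\operatorname{div}(YV_2)+(1-\frac d2)V_2$ and
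\[
V_2\leq Cc_0\min\big(1,\eta|Y|^{-2},|Y|^{-4}\big)\leq Cc_0\,\eta^{1/4}|Y|^{-1/2}\jp Y^{-3}.
\]
So \eqref{J} gives $|e_i|\leq Cc_0\eta^{1/4}\jp Y^{-5/2}$. Define
\[
V_1=\Phi_1+V_2+e_1,\qquad V_3=\Phi_3-V_2-e_3 .
\]
Since $\A_ie_i=\eta(\delta_i^{-1}-\delta_2^{-1})\Lambda V_2$, we have $\A_1V_1=\A_2V_2=-\A_3V_3$. For small $\eta$, we also have $V_1\geq\Phi_1/2$ and $V_3\leq2\Phi_3$. We map $(V_2,V_4)$ to the solution $(\tilde V_2,\tilde V_4)$ of
\begin{equation}\label{map}
(\A_2+MV_1)\tilde V_2=M(V_3)_+V_4,\qquad-(\nu\Delta+\Lambda)(\tilde V_4-K)=\eta M\big(V_1V_2-(V_3)_+V_4\big).
\end{equation}
The second equation is solved by $\mathcal J$ in the variable $y/\sqrt\nu$. Its right-hand side is bounded by
\[
C\eta\jp y^{-2}(1+\eta|y|^2)^{-1}\leq C\eta^{3/4}\jp y^{-5/2},
\]
where $C$ depends on $c_0$. By \eqref{J} and \eqref{Kprop}, $|\tilde V_4-K|\leq C\eta^{3/4}\jp y^{-5/2}\leq K/2$ for small $\eta$.

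The right-hand side of the first equation in \eqref{map} is at most $C\jp y^{-2}(1+\eta|y|^2)^{-1}$, with $C$ independent of $c_0$ and $r_0$. We have $|\Delta\beta|\leq C\beta^2$ and $\Lambda\beta=r_0^2\beta^2$. When $\eta r_0^2\leq1$ we also have $(1+\eta|y|^2)\beta\leq r_0^{-2}$. Hence, for $r_0$ large and $\eta$ small,
\[
(\A_2+MV_1)\beta\geq\frac{c\,\beta}{1+\eta|y|^2},\qquad\A_2|y|^{-4}\geq\frac\eta{2\delta_2}|y|^{-4}\quad\mbox{for }|y|\geq\frac1{2\eta}.
\]
The second function in the definition of $\bar B$ is the smaller one only where $|y|\geq1/\eta$. So $\bar B$ is a supersolution if $c_0$ is large. The first equation in \eqref{map} then has a unique solution with $0\leq\tilde V_2\leq\bar B$.
\medskip

\noindent{\bf Conclusion.} The map sends $\mathcal C$ into itself. For locally uniform convergence, it has relatively compact range by local elliptic estimates, and it is continuous by dominated convergence and uniqueness. The Schauder-Tychonoff theorem gives a fixed point, which satisfies \eqref{asympt} and the uniform bounds.

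The set $\{V_3<0\}$ is bounded and $\A_3V_3=MV_1V_2\geq0$ there, so it is empty. Thus $V$ solves \eqref{profile} and is smooth, and $V_3>0$ by the strong maximum principle. As $\eta\to0$, we have $\Phi_i\to1$, $e_i\to0$ and $V_4\to K$ locally uniformly. Every limit point of $V_2$ is a bounded nonnegative solution of \eqref{steady}, hence equals $B$.
\end{proof}

In the variables $\tau=\log t$ and $y=x/\sqrt t$, the linearisation of \eqref{scaled} at $V$ is $\partial_\tau\varphi=\LL\varphi$, where
\begin{gather*}
\eta\LL\varphi=\operatorname{diag}(\delta_1,\delta_2,\delta_3,\eta\nu)\Delta\varphi+\eta\Lambda\varphi+\rho\,(-\delta_1,-\delta_2,\delta_3,\eta^2),\\
\rho=M(V_2\varphi_1+V_1\varphi_2-V_4\varphi_3-V_3\varphi_4).
\end{gather*}
We work in the space $C_0(\R^d)^4$ of continuous functions vanishing at infinity. Without the term containing $\rho$, $\LL$ generates the strongly continuous semigroup
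\[
S_0(\tau)\varphi(y)=e^\tau\big(e^{(e^\tau-1)D\Delta}\varphi\big)(e^{\tau/2}y),
\]
of norm $e^\tau$. The omitted term is multiplication by a matrix $N(y)$ which vanishes at infinity. Since $NS_0(\tau)$ is compact for $\tau>0$, so is $e^{\tau\LL}-S_0(\tau)$, by Duhamel's formula. The essential growth bound of $e^{\tau\LL}$ is therefore at most $1$.

By \cite[Theorem V.3.1]{EN}, for each $\sigma>0$ the spectrum in $\{\re\lambda\geq1+\sigma\}$ consists of finitely many eigenvalues of finite multiplicity. If none of them lies on the line $\re\lambda=1+\sigma$, their spectral projection $\mathcal P$ satisfies, for some $c>0$,
\begin{equation}\label{dichotomy}
\|e^{\tau\LL}(I-\mathcal P)\|\leq Ce^{(1+\sigma-c)\tau}\quad(\tau\geq0),\qquad\|e^{\tau\LL}\mathcal P\|\leq Ce^{(1+\sigma+c)\tau}\quad(\tau\leq0).
\end{equation}

\begin{prop}[Instability]\label{prop:unstable}
For small $\eta$, $\LL$ has a non-real eigenvalue with real part larger than $2$.
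\end{prop}

\begin{proof}
For $\delta>0$, $P\geq0$, $\lambda\in\DD$ and $\eta\leq\frac14$, the maximum principle gives
\begin{equation}\label{scalar}
\|g\|_\infty\leq4\|(\lambda-\delta\Delta-\eta\Lambda+P)g\|_\infty,\qquad g\in C_0(\R^d).
\end{equation}
We claim that
\begin{equation}\label{resolvent}
\|\varphi\|_\infty\leq C\|(\lambda-\eta\LL)\varphi\|_\infty\qquad\mbox{for $\lambda\in\partial\DD$ and all small $\eta$.}
\end{equation}
Otherwise there are $\eta_n\to0$, $\lambda_n\to\lambda$ in $\partial\DD$, and $\varphi^n$ of norm one with $(\lambda_n-\eta_n\LL)\varphi^n\to0$. By \eqref{scalar}, $\varphi_4^n\to0$ uniformly. Along a subsequence, the first three components converge locally uniformly to a bounded solution of \eqref{eigen}. This solution is zero by Proposition~\ref{prop:steady}. Since $V_2,V_4\leq C\jp y^{-2}$, we get $V_2\varphi_1^n-V_4\varphi_3^n\to0$ uniformly on $\R^d$. Then \eqref{scalar} with $P=\delta_2MV_1$ gives $\varphi_2^n\to0$ uniformly. So $\rho^n\to0$, and \eqref{scalar} gives $\varphi^n_1,\varphi_3^n\to0$, a contradiction.

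Suppose that $\eta\LL$ has no spectrum in $\DD$ along a sequence $\eta\to0$. By the maximum modulus principle, \eqref{resolvent} then holds at $\lambda_1$. Apply it to $(\varphi_1,\varphi_2,\varphi_3,0)$, where $(\varphi_1,\varphi_2,\varphi_3)$ is the eigenfunction of Proposition~\ref{prop:steady}, smoothly cut off at radius $r$. As $\eta\to0$ and then $r\to\infty$, the right-hand side tends to $0$, which is impossible. So $\LL$ has spectrum in $\eta^{-1}\DD$ for all small $\eta$, and this spectrum consists of eigenvalues.
\end{proof}

\subsection{Non-uniqueness with membrane conditions}

We now prove Theorem~\ref{thm:main}. Fix $\eta$, and hence the coefficients \eqref{coeff}. We return to the unknown $u$ and keep the notation $\LL$ for the linearised operator.

Let $U(t,x)$ be the self-similar solution on $\R^d$ given by Proposition~\ref{prop:profile}. By \eqref{asympt},
\begin{equation}\label{Ubounds}
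0\leq U_i\leq\frac C{t+|x|^2}\quad(i=1,\dots,4),\qquad U_1,U_3,U_4\geq\frac c{t+|x|^2}.
\end{equation}
As $t\to0$, $U(t)$ converges for $x\neq0$ to
\[
U_0=\big(c_1|x|^{-2},\,0,\,c_3|x|^{-2},\,\eta^{-2}K_0\big),\qquad c_1,c_3>0 .
\]
By dominated convergence, it also converges in $L^p_{\rm loc}$ for $p<d/2$.

Choose $\sigma\in(0,\frac12)$ such that \eqref{dichotomy} holds. By Proposition~\ref{prop:unstable}, the real functions in the range of $\mathcal P$ contain a plane. We let $a$ range over its unit disc.
\medskip

\noindent{\bf Inner and outer equations.} Take $\tilde\chi\in C_c^\infty(\Omega^1)$ equal to $1$ on the support of $\chi$. We look for
\[
u=\chi(U+q)+w .
\]
Since $f$ is a homogeneous quadratic map, $u$ solves \eqref{model} if
\begin{align}
(\pt-D\Delta)q&=f'(U)(q+\tilde\chi w)\qquad\mbox{in }(0,T)\times\R^d,\label{inner}\\
w(t)&=\int_0^tS(t-s)\,\mathcal R(s)\,ds,\label{outer}
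\end{align}
where
\[
\mathcal R=(\chi^2-\chi)\big(f(U)+f'(U)q\big)+f(\chi q+w)+D(2\nabla\chi\cdot\nabla+\Delta\chi)(U+q).
\]
We use the norm $\|w\|_\sigma=\sup_{0<t\leq T}t^{-\sigma}\|w(t)\|_\infty$ on functions which are continuous in $(0,T]\times\Omega$. The constants below do not depend on $T\leq1$.

In terms of $Q(\tau,y)=t\,q(t,\sqrt t\,y)$, equation \eqref{inner} reads $\partial_\tau Q=\LL Q+F$, with $\|F(\tau)\|_\infty\leq Ce^{(1+\sigma)\tau}\|w\|_\sigma$. With $\tau_0=\log T$, we select the solution
\begin{equation}\label{LPformula}
Q(\tau)=T^{1+\sigma}e^{(\tau-\tau_0)\LL}a+\int_{-\infty}^\tau e^{(\tau-s)\LL}(I-\mathcal P)F(s)\,ds-\int_\tau^{\tau_0}e^{(\tau-s)\LL}\mathcal PF(s)\,ds .
\end{equation}
It is linear in $(a,w)$. By \eqref{dichotomy} and the gradient estimate for the heat equation on $(t/2,t)$,
\[
\|q\|_\sigma+\|\sqrt t\,\nabla q\|_\sigma\leq C\big(\|a\|_\infty+\|w\|_\sigma\big).
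\]

In $\mathcal R$, the function $U$ appears only away from the origin, where $|U|+\sqrt t\,|\nabla U|\leq C$. Thus, for $\|w\|_\sigma\leq1$, we have $\|\mathcal R(t)\|_\infty\leq Ct^{-1/2}$, and $\mathcal R(t)$ is Lipschitz in $(a,w)$ with constant $Ct^{\sigma-1/2}$. The right-hand side of \eqref{outer} therefore has norm at most $CT^{1/2-\sigma}$ and Lipschitz constant at most $C\sqrt T$. For small $T$ it has a unique fixed point $w^a$ in the unit ball, and
\begin{equation}\label{lip}
\|w^a-w^{a'}\|_\sigma\leq C\sqrt T\,\|a-a'\|_\infty .
\end{equation}
The resulting function $u^a$ satisfies (ii) and
\begin{equation}\label{close}
\|u^a(t)-\chi U(t)\|_\infty\leq Ct^\sigma .
\end{equation}

\noindent{\bf Nonnegativity.} Write $u=u^a$, and let $u_i^-\geq0$ denote the negative parts. By \eqref{Ubounds} and \eqref{close}, $u_1,u_3,u_4$ are positive in a fixed small ball around the origin, if $T$ is small. In this ball,
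\[
-\sum_if_i(u)u_i^-=(\kappa_+u_1u_2-\kappa_-u_3u_4)u_2^-\leq0 .
\]
Outside the ball $u$ is bounded, and $f_i(u^+)\geq0$ wherever $u_i\leq0$. So there the same sum is at most $C|u^-|^2$. We test the equations with $-u_i^-$. The membrane terms have the good sign, and we obtain $\frac d{dt}\|u^-\|_2^2\leq C\|u^-\|_2^2$. Since $u^-(t)\to0$ as $t\to0$ by \eqref{close}, it follows that $u\geq0$.

Now (i) follows from \eqref{Ubounds} and \eqref{close}. As $d\geq3$, the function $(t+|x|^2)^{-1}$ belongs to $L^2(Q_T)$. We can thus let $t_0\to0$ in the variational formulation on $(t_0,T)$. This shows that $u^a$ is a weak solution with data $\chi U_0$.
\medskip

\noindent{\bf The solutions are distinct.} By \eqref{LPformula} and \eqref{lip},
\[
T^{-\sigma}(u^a-u^{a'})(T,\sqrt T\,y)=\chi(\sqrt T\,y)\,(a-a')(y)+O\big(\sqrt T\,\|a-a'\|_\infty\big).
\]
The difference $a-a'$ lies in a fixed finite-dimensional subspace of $C_0(\R^d)^4$. So, for small $T$, the first term on the right has supremum at least $\frac12\|a-a'\|_\infty$. Hence $u^a(T)\neq u^{a'}(T)$. By uniqueness of bounded solutions, $u^a$ and $u^{a'}$ cannot agree at any earlier positive time. This proves (iii) and Theorem~\ref{thm:main}.\qed
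\medskip

Some questions remain open. Our coefficients come from successive limits. They are not explicit, and the ratios between them are large. We do not know whether non-uniqueness occurs when $\kappa_+=\kappa_-$, or when the $D_i$ are close to each other. The construction also says nothing in dimension $d=2$, where $|x|^{-2}$ is not locally integrable.

\appendix

\section{The thin layer}\label{app:layer}

We prove Lemma~\ref{lem:thin}. Let $\|h\|_\X\leq1$. All constants are independent of $h$, $\e$, $\xi$ and $\lambda\in\DD$.

In the variable $Z=z/\e^2$, the slabs and the gap are the fixed sets
\[
\mathsf S=\big\{\big||Z|-|\xi_1|\big|<1\big\},\qquad\mathsf G=\{|Z|<\ell(\xi)\}.
\]
We have $|\xi|\geq1$ in $\mathsf G$. By \eqref{alpha},
\[
\e^{-1}\alpha_1=\gamma|\xi|^{-2}(1+O(\e))\mathbf 1_{\mathsf G},\qquad1-\alpha_2=\mathbf 1_{\mathsf S}+O(\e|\xi|^{-2})\mathbf 1_{\mathsf G}.
\]
The function $\zeta=h_2/\e$ satisfies $|\zeta|\leq\sqrt2/\e$ and
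\begin{equation}\label{zeta}
-\partial_Z^2\zeta-\e^4\Delta_\xi\zeta+\lambda\big(\e^2+L^2(1-\alpha_2)\big)\zeta=\lambda L^2\e^{-1}\alpha_1h .
\end{equation}
Moreover $\F_{K_\e}h=(\lambda-\Delta)^{-1}m$, with
\begin{equation}\label{measure}
m=\lambda(1-\e^2)\big(\alpha_1h+\e\alpha_2\zeta\big)\,dZ\,d\xi .
\end{equation}
The first term in \eqref{measure} contributes $O(\e)$ to $[m]$.
\medskip

\noindent{\bf One-dimensional bounds.} Fix $\xi^0$, and let $\ell=\ell(\xi^0)$. Let $\zeta_0(Z)$ be the bounded solution of the frozen equation
\begin{equation}\label{frozen}
-\zeta_0''+\lambda\big(\e^2+L^2\mathbf 1_{\mathsf S}(\xi^0,Z)\big)\zeta_0=F_0:=\lambda L^2\gamma|\xi^0|^{-2}h(\xi^0,0)\,\mathbf 1_{\{|Z|<\ell\}},
\end{equation}
with $F_0=0$ if $\ell=0$. We compare with the positive symmetric operator
\[
\G=\big(-\partial_Z^2+c_*(\e^2+\mathbf 1_{I_0})\big)^{-1},\qquad I_0=\big\{\big||Z|-|\xi^0_1|\big|<\tfrac12\big\},\qquad c_*=\tfrac12\min(1,L^2).
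\]
Let $p=\e^2\G1$, which is even and takes values in $(0,1/c_*]$. Outside $I_0$, the function $g=1/c_*-p$ solves $g''=c_*\e^2g$. It is a decaying exponential on the outer components and a hyperbolic cosine on the inner one, so $|p'|\leq C\e$ there. Integrating the equation over $I_0$ gives $\int_{I_0}p\leq C\e$, and then $|p'|\leq C\e$ everywhere. Using also $-p''\leq\e^2$, we get
\begin{equation}\label{p}
p\leq C\e\ \mbox{ within distance $2$ of $I_0$},\qquad p\leq C\min(1,\e+\e^2\ell^2)\ \mbox{ on }(-\ell,\ell).
\end{equation}
For $F\geq0$, symmetry gives $\e\int\G F\,dZ=\e^{-1}\int pF\,dZ$. In particular,
\begin{equation}\label{gap}
\e\int\G\big(\jp{\xi^0}^{-2}\mathbf 1_{\{|Z|<\ell\}}\big)dZ\leq\frac{C\ell}{\e\jp{\xi^0}^2}\min(1,\e+\e^2\ell^2)\leq\frac C{1+\e\ell}.
\end{equation}

Next, $g_0=\G|F_0|$ dominates $|\zeta_0|$. Integrating its equation gives
\[
\int|g_0''|+\int_{I_0}g_0\leq C\int|F_0|\leq\frac C{1+\ell}.
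\]
Hence $g_0\leq C$ for $|Z|\leq\ell+2$, and $g_0$ decays exponentially beyond. With \eqref{gap}, this yields
\begin{equation}\label{zeta0}
|\zeta_0|\leq Ce^{-c\e(|Z|-\ell)_+},\qquad\e\int|\zeta_0|\,dZ\leq\frac C{1+\e\ell}.
\end{equation}

\noindent{\bf Freezing the variable $\xi$.} In the cylinder $|\xi-\xi^0|<\sqrt\e$, we have $1-\alpha_2\geq\mathbf 1_{I_0}$. For $|Z|<\ell$ we also have $|h-h(\xi^0,0)|\leq\e^{1/4}+\e\sqrt\ell$. So $\zeta-\zeta_0$ solves \eqref{zeta} there with a right-hand side bounded by
\[
\mathcal E(Z)=C\,\mathbf 1_{\mathcal N}+C\big(\e^{1/4}+\e\sqrt\ell\big)\jp{\xi^0}^{-2}\mathbf 1_{\{|Z|<\ell\}},
\]
where $\mathcal N$ is the $\sqrt\e$-neighbourhood of the four points $\pm|\xi^0_1|\pm1$.

For small $c$, the function $\sum_j\cosh(c(\xi_j-\xi_j^0)/\e)$ is a supersolution of $-\e^4\Delta_\xi+c_*\e^2$. We use it to control the values on the lateral boundary, which are at most $C/\e$. Kato's inequality and comparison give
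\[
|\zeta(\xi^0,Z)-\zeta_0(Z)|\leq\G\mathcal E(Z)+Ce^{-c/\sqrt\e}.
\]
By \eqref{p} and \eqref{gap},
\[
\e\int\G\mathcal E\,dZ\leq C\sqrt\e+C\,\frac{\e^{1/4}+\e\sqrt\ell}{1+\e\ell}\leq C\e^{1/4}.
\]
The term $Ce^{-c/\sqrt\e}$ changes $m$ by a density which tends to $0$ in $L^\infty(\R^d)$. So, up to an error $o(1)$ in $\X$, we may replace $\zeta$ by $\zeta_0$ in \eqref{measure}, on every vertical line. By \eqref{zeta0}, we may also replace $(1-\e^2)\alpha_2$ by $1$.

Again by \eqref{zeta0}, the mass of $\e|\zeta_0|\,dZ$ in $\{|Z|>2\e^{-3/2}\}=\{|z|>2\sqrt\e\}$ is $O(\sqrt\e)$. Here we use the first bound if $\ell\leq\e^{-3/2}$, and the second one otherwise. By Lemma~\ref{lem:layer}, we may move all the mass to $z=0$. Therefore
\[
\|\F_{K_\e}-\Sigma_\vartheta\|\to0,\qquad\mbox{where }\ \vartheta(\xi^0)\,h(\xi^0,0)=\lambda\e\int\zeta_0\,dZ .
\]

\noindent{\bf Computation of $\vartheta$.} If $\ell=0$, then $\vartheta=0$. Let $\ell>0$, so that the slabs are $\ell<|Z|<\ell+2$. Let $\varpi$ be the bounded solution of
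\[
-\varpi''+\lambda(\e^2+L^2\mathbf 1_{\mathsf S})\varpi=\lambda\e^2 .
\]
It is even. Since $|\varpi|\leq Cp$, it is $O(\e)$ in the slabs. Testing \eqref{frozen} with $\varpi$ gives
\[
\vartheta(\xi^0)=\frac{\lambda L^2\gamma}{\e|\xi^0|^2}\int_{-\ell}^\ell\varpi\,dZ .
\]
Put $s=\sqrt\lambda\,\e\ell$. For $Z>\ell+2$, the function $1-\varpi$ is a multiple of $e^{-\sqrt\lambda\e Z}$. For $|Z|<\ell$, it equals $(1-\varpi(\ell))\cosh(\sqrt\lambda\e Z)/\cosh s$. Hence
\[
\varpi'(\ell+2)=\sqrt\lambda\,\e+O(\e^2),\qquad\varpi'(\ell)=-\sqrt\lambda\,\e\tanh s+O(\e^2).
\]
Solving $\varpi''=\lambda L^2\varpi+O(\e^2)$ on $(\ell,\ell+2)$ with these data, we find
\[
\varpi(\ell)=\e\,\frac{1+\tanh s\,\cosh(2L\sqrt\lambda)}{L\sinh(2L\sqrt\lambda)}+O(\e^2).
\]
It follows that
\[
\frac1\e\int_{-\ell}^\ell\varpi\,dZ=2\ell^2\Psi(\e\ell)+2\ell\,\frac{\tanh s}s\,\frac{\varpi(\ell)}\e=2\ell^2\Psi(\e\ell)+\frac{2\ell}{L\sinh(2L\sqrt\lambda)}+O\big(\e\ell(1+\ell)\big).
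\]
Since $\ell(1+\ell)\leq|\xi^0|^2$, we obtain $\vartheta=\theta_\e+\Theta W+O(\e)$ uniformly. This proves Lemma~\ref{lem:thin}.\qed

\section{Two cases of uniqueness}\label{app:unique}

We recall why Proposition~\ref{prop:unique} holds.
\medskip

\noindent(a) This is Weissler's argument \cite{We}. The Sobolev inequality in each sub-domain gives \cite{Da}
\[
\|S(t)\|_{L^r\to L^q}\leq Ct^{-\frac d2(\frac1r-\frac1q)},\qquad t\leq1,\quad r\leq q .
\]
Fix $q$ with $\max(2,\frac d2)<q<d$, and let $\varsigma=1-\frac d{2q}\in(0,\frac12)$. We have
\[
\int_0^t(t-s)^{-d/2q}s^{-2\varsigma}ds=Ct^{-\varsigma}.
\]
So the bilinear term in Duhamel's formula is bounded for the norm $\sup_{t\leq T}t^\varsigma\|u(t)\|_q$, uniformly in $T\leq1$. By density, $S(t)u_0$ is small in this norm when $T$ is small. It stays small for all data in an $L^{d/2}$-neighbourhood of $u_0$. The contraction principle gives a solution which depends continuously on such data. For bounded data it is the bounded solution, because an $L^q$ bound with $q>d/2$ prevents blow-up.
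\medskip

\noindent(b) By Duhamel's formula, two solutions satisfy $u-\tilde u=(-g,-g,g,g)$. Here $g$ is the mild solution in $L^1$ of
\[
\pt g-D_1\Delta g=-\big[\kappa_+(u_1+\tilde u_2)+\kappa_-(u_3+\tilde u_4)\big]g\in L^1(Q_T),\qquad g(0)=0 .
\]
The bracket is nonnegative and the linear operator is accretive in $L^1$. Hence $\|g(t)\|_1$ is nonincreasing, and $g=0$.\qed

\end{document}
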